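\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.5ex}

\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\Nlog}{\mathbb{N}^{\rm log}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\title{Quasi-tame Looijenga pairs and commuting theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

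\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brini and Schuler which identifies the higher genus log Gromov--Witten invariants of non-tame, quasi-tame Looijenga pairs with open invariants, and establishes their BPS integrality. The quantum theta functions attached to one boundary component commute with each other. In a suitable toric model, this relation is a first-order recursion for the log invariants, solved by the $q$-binomial theorem. None of the walls created by the infinite scattering has to be computed, and there is no hypergeometric sum to evaluate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-tame Looijenga pairs}

Let $Y(D)=(Y,D)$ be a Looijenga pair: $Y$ is a smooth complex projective rational surface, and $D=D_1+\dots+D_l$ is a singular nodal anticanonical curve. Following Bousseau, Brini and van Garrel \cite{BBvG}, the pair is \emph{nef} if every $D_i$ is smooth and nef. A nef pair is \emph{tame} if $l>2$ or if all the $D_i^2$ are positive. It is \emph{quasi-tame} if the total space of $\bigoplus_i\mathcal{O}_Y(-D_i)$ is deformation-equivalent to the corresponding total space for a tame pair.

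This paper is about the quasi-tame pairs that are not tame. They have $l=2$, and as in \cite{BBvG,BS} their boundary is labelled so that $D_1^2=0$. We therefore take $l=2$ from now on.

\subsection{Enumerative theories}

Put $q=\mathrm{e}^{\mathrm{i}\hbar}$, $[n]_q=q^{n/2}-q^{-n/2}$ and $[n]_q!=[1]_q\cdots[n]_q$. The symbol $\qbinom{n}{k}_q$ stands for $[n]_q!/([k]_q!\,[n-k]_q!)$ if $0\leq k\leq n$, and for zero otherwise. We consider classes $d\in\mathrm{H}_2(Y,\bbZ)$ with
\[
b\coloneqq d\cdot D_1>0,\qquad e\coloneqq d\cdot D_2>0.
\]
Three series are attached to such a class in \cite{BBvG}.

\begin{enumerate}
\item The log series counts stable log maps through a point of $Y$, with maximal tangency to both $D_1$ and $D_2$:
\[
\Nlog_d(Y(D))(\hbar)\coloneqq\sum_{g\geq0}\hbar^{2g}\int_{[\mathcal{M}^{\rm log}_{g,1}(Y(D),d)]^{\rm vir}}(-1)^g\lambda_g\,\mathrm{ev}^*[\mathrm{pt}_Y].
\]
\item Let $Y^{\rm op}(D)$ be the Calabi--Yau threefold $\mathrm{Tot}(\mathcal{O}(-D_2)\to Y\setminus D_1)$, deformed to be toric and equipped with the framed Aganagic--Vafa Lagrangian of \cite[Construction~6.4]{BBvG}. Its open invariants $O_{g,d}$, with one boundary circle of winding number $b$, form the series\footnote{The constant $-\mathrm{i}$, which is left implicit in \cite{BS}, accounts for $[n]_q=2\mathrm{i}\sin(n\hbar/2)$.}
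\[
\bbO_d(Y^{\rm op}(D))(\hbar)\coloneqq-\mathrm{i}\sum_{g\geq0}\hbar^{2g-1}O_{g,d}.
\]
\item The Labastida--Mari\~no--Ooguri--Vafa series is
\[
\mathbb{LMOV}_d(Y^{\rm op}(D))(\hbar)\coloneqq[1]_q^2\,\frac{b}{[b]_q}\sum_{r\mid d}\frac{\mu(r)}{r}\,\bbO_{d/r}(Y^{\rm op}(D))(r\hbar),
\]
with $\mu$ the M\"obius function.
\end{enumerate}

We drop the geometry from the notation when it is clear. For two boundary components, the prediction of \cite{BBvG}, as formulated in \cite[Conj.~1.2]{BS}, is the following.

\begin{conj}[The higher genus log/open correspondence]\label{conj:main}
If $Y(D)$ is quasi-tame, then
\begin{equation}\label{eq:logopen}
\bbO_d(\hbar)=\frac{(-1)^{b+e}}{b\,[e]_q}\,\Nlog_d(\hbar)
\end{equation}
and
\begin{equation}\label{eq:bps}
\mathbb{LMOV}_d(\hbar)=\frac{[1]_q^2}{[b]_q[e]_q}\sum_{r\mid d}(-1)^{(b+e)/r}\mu(r)\,\Nlog_{d/r}(r\hbar)\ \in\ \bbZ[q,q^{-1}].
\end{equation}
\end{conj}

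Tame pairs, with any number of boundary components, were settled in \cite[Thms.~1.5 and~1.7]{BBvG}. Krattenthaler \cite{Kra} treated two non-tame pairs, and Brini and Schuler then proved the general statement.

\begin{thm}[{\cite[Thm.~1.3]{BS}}]\label{thm:main}
For every non-tame, quasi-tame Looijenga pair $Y(D)$, the series $\Nlog_d$ and $\bbO_d$ are rational functions of $q^{1/2}$. Unless they vanish identically, their zeroes and poles lie at $0$, at $\infty$ or at roots of unity. Moreover, Conjecture~\ref{conj:main} holds for $Y(D)$.
\end{thm}

There are two earlier proofs. The one in \cite{BS} determines an infinite family of walls in a quantum scattering diagram and sums over the broken lines that cross them. The resulting multiple sum is deformed by a parameter, and a closed form for it is verified by induction, using the $q$-Pfaff--Saalsch\"utz formula four times. Schuler \cite{Sch} later proved a more general log/open correspondence and recovered the closed form from the topological vertex. His argument rests on the logarithmic degeneration analysis of \cite{vGNS}, followed by a comparison of the relative and open invariants of a threefold.

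The proof given here starts from the same scattering correspondence as \cite{BS}. It then needs only a handful of broken lines and the $q$-binomial theorem, and it derives the closed form without knowing it in advance.

\subsection{Strategy of the proof}

Take a line and a smooth conic meeting transversally in $\bbP^2$. Blow up a general point $P_1$ of the line and two general points $P_2,P_3$ of the conic, with exceptional curves $E_1,E_2,E_3$. The strict transforms $D_1=H-E_1$ and $D_2=2H-E_2-E_3$ form the boundary of the pair $\dP_3(0,2)$. As in \cite{BS}, the theorem reduces to this pair; see Section~\ref{sec:bir}.

Write $d=d_0(H-E_1-E_2-E_3)+\sum_{i=1}^3d_iE_i$, so that $b=d_1$ and $e=d_2+d_3$. The numbers
\begin{equation}\label{eq:k}
k_0=d_2+d_3-d_0,\quad k_1=d_0-d_1,\quad k_2=d_1+d_2-d_0,\quad k_3=d_1+d_3-d_0
\end{equation}
are integral coordinates on $\mathrm{H}_2(\dP_3,\bbZ)$, in which
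\begin{equation}\label{eq:be}
b=k_1+k_2+k_3-k_0,\qquad e=b+k_0+k_1.
\end{equation}
Set
\[
B_d(q)\coloneqq\qbinom{b+k_0-1}{k_0}_q\qbinom{b+k_1-1}{k_1}_q\qbinom{b}{k_2}_q\qbinom{b}{k_3}_q.
\]
The open series was evaluated with the topological vertex in \cite[Sec.~6.3.1]{BBvG}:
\[
\bbO_d=\frac{(-1)^{d_1+d_2+d_3}\,[d_1]_q}{d_1[d_0]_q[d_1+d_2+d_3-d_0]_q}
\qbinom{d_3}{d_0-d_1}_q\qbinom{d_3}{d_0-d_2}_q\qbinom{d_0}{d_3}_q\qbinom{d_1+d_2+d_3-d_0}{d_3}_q,
\]
which is read as zero if one of the binomials vanishes. Expanding into factorials, this says that
\begin{equation}\label{eq:open}
\bbO_d\big(\dP_3^{\rm op}(0,2)\big)=\frac{(-1)^{b+e}}{b\,[b]_q}\,B_d(q).
\end{equation}
Both expressions are non-zero exactly when $k_0,k_1,k_2,k_3,b-k_2,b-k_3\geq0$. These six numbers are the degrees of $d$ on the $(-1)$-curves of $\dP_3$, so in that case $d$ is nef, and hence effective. The substance of Theorem~\ref{thm:main} is thus the following formula.

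\begin{prop}\label{prop:log}
We have $\displaystyle\Nlog_d\big(\dP_3(0,2)\big)=\frac{[e]_q}{[b]_q}\,B_d(q)$.
\end{prop}

The left-hand side is the constant term of a product of two quantum theta functions, one for each $D_i$. We use a toric model on $\bbP^1\times\bbP^1$, for which all the scattering takes place in the lower half-plane. In the first quadrant, the theta functions of $D_1$ and the first theta function of $D_2$ can then be read off directly. Next to the ray of $D_2$, the theta functions of $D_2$ are binomials in one variable, so they commute. Commutativity survives wall-crossing, whatever the walls are, and it determines all the coefficients that we need.

The model for this argument is the Kronecker cluster algebra. There the basis elements on the limiting ray are Chebyshev polynomials in the first of them, as in the work of Sherman and Zelevinsky \cite{SZ}. For quantum theta functions this is shown by Mandel and Qin \cite[Example~5.8]{MQ}, and Lemma~\ref{lem:theta}(iii) below is the analogue of their example; see \cite{RS} for classical theta functions in general affine type. Expansions of these Chebyshev polynomials in $q$-binomials, equivalent to our \eqref{eq:g}, were found by another method in \cite[Sec.~4]{DX}. We do not use any of these results. The proof relies only on \eqref{eq:open} and on the general facts recalled in Section~\ref{sec:setup}, all of which predate \cite{BS}.

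\section{Proof of Theorem~\ref{thm:main}}

\subsection{Log GW invariants from quantum theta functions}\label{sec:setup}

For a series $f$ in a variable $\xi$ and an integer $n\geq0$, write
\[
(f)_n(\xi)\coloneqq\prod_{k=1}^nf\big(q^{k-\frac{n+1}{2}}\xi\big),\qquad(f)_{-n}\coloneqq\frac{1}{(f)_n}.
\]
In this notation the $q$-binomial theorem reads, for $n\geq1$,
\begin{equation}\label{eq:qbin}
(1+\xi)_n=\sum_{k\geq0}\qbinom{n}{k}_q\xi^k,\qquad\frac{1}{(1-\xi)_n}=\sum_{k\geq0}\qbinom{n+k-1}{k}_q\xi^k.
\end{equation}

\subsubsection{Toric models}

A \emph{corner blow-up} of a pair is centred at a node of the boundary, which is replaced by its reduced preimage. An \emph{interior blow-up} is centred at a smooth point of the boundary, which is replaced by its strict transform. A \emph{toric model} of $Y(D)$ is a diagram
\[
Y(D)\xleftarrow{\ \varphi\ }\widetilde Y(\widetilde D)\xrightarrow{\ \pi\ }\overline Y(\overline D),
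\]
in which $\overline Y(\overline D)$ is a toric surface with its toric boundary, $\varphi$ is composed of corner blow-ups, and $\pi$ is composed of interior blow-ups at distinct points. Let $\cE_j$, $j\in J$, be the exceptional curves of $\pi$. Let $\rho_j\in\bbZ^2$ be the primitive generator of the ray in the fan of $\overline Y$ whose divisor contains $\pi(\cE_j)$, and let $\rho_{D_i}$ be the primitive generator of the ray of $D_i$.

\subsubsection{Quantum scattering and higher genus invariants}

We follow \cite{Man} and \cite[Sec.~4.2]{BBvG}. Fix an integer $K\geq1$, and let $R$ be the quotient of $\mathbb{Q}(q^{1/2})[t_j:j\in J]$ by all monomials of degree $K$. We work in $R[x^{\pm1},y^{\pm1}]$ and write $z^{(a,c)}=x^ay^c$. Juxtaposition always denotes the commutative product. The quantum product is
\[
z^m\star z^{m'}\coloneqq q^{\det(m,m')/2}z^{m+m'}.
\]

A \emph{wall} is a line $\bbR\rho$ or a ray $\bbR_{\leq0}\rho$, with $\rho\in\bbZ^2$ primitive, together with a polynomial $f(z^\rho)$ with constant term $1$ that is congruent to $1$ modulo the $t_j$. Crossing the wall acts by the $\star$-automorphism
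\begin{equation}\label{eq:cross}
z^m\longmapsto z^m\,(f)_{n(m)}(z^\rho),
\end{equation}
where $n=\pm\det(\rho,\cdot)$ is positive on the side one comes from. The automorphisms of overlapping walls commute.

The diagram $\fD$ of a toric model consists of the lines $\bbR\rho_j$, with functions $1+t_jz^{\rho_j}$, and of finitely many \emph{added rays}. These are determined, up to equivalence, by requiring that a loop around the origin act trivially. All the wall functions are polynomials in the monomials $t_jz^{\rho_j}$.

Let $m\in\bbZ^2\setminus\{0\}$, and let $p\in\bbR^2$ have irrational slope. A \emph{broken line} for $(m,p)$ is a piecewise linear path $\beta\colon(-\infty,0]\to\bbR^2\setminus\{0\}$ ending at $p$. Each of its finitely many segments carries a non-zero monomial $cz^{m'}$ with $c\in R$, and has velocity $-m'$. The first segment carries $z^m$. The monomial may change only where $\beta$ crosses walls, and it is then replaced by a term of its image under the crossing. The \emph{theta function} $\vartheta_{m,p}$ is the sum of the final monomials of all broken lines for $(m,p)$.

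\begin{prop}[{\cite[Thm.~2.14]{Man}}]\label{prop:cps}
The composite of the wall-crossings along a path from $p$ to $p'$ sends $\vartheta_{m,p}$ to $\vartheta_{m,p'}$.
\end{prop}

\begin{prop}[{\cite{ManFrob}, \cite[Sec.~4.2]{BBvG}}]\label{prop:corr}
Let $d$ be effective and $K>\sum_jd\cdot\varphi_*\cE_j$. For any toric model and any $p$, the series $\Nlog_d(Y(D))$ is the coefficient of $z^0\prod_jt_j^{d\cdot\varphi_*\cE_j}$ in $\vartheta_{b\rho_{D_1},p}\star\vartheta_{e\rho_{D_2},p}$.
\end{prop}

\subsubsection{Birational invariance}\label{sec:bir}

The reduction to a single pair rests on two results of \cite{BBvG}.

\begin{prop}[{\cite[Props.~2.2, 4.3 and~6.9]{BBvG}}]\label{prop:bir}
Up to deformation, every non-tame, quasi-tame pair is obtained from $\dP_3(0,2)$ by a possibly empty sequence of interior blow-downs. If $\sigma\colon Y'(D')\to Y(D)$ is an interior blow-up of quasi-tame pairs with $l=2$, then the log and open series of $Y(D)$ in class $d$ equal those of $Y'(D')$ in class $\sigma^*d$.
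\end{prop}

\subsection{The case of maximal Picard number}

Until Section~\ref{sec:end}, $Y(D)=\dP_3(0,2)$.

\subsubsection{Constructing the toric model}

Blow up a node $o$ of $D$, with exceptional curve $C_1$, and then the point $C_1\cap D_2$, with exceptional curve $C_2$. This defines $\varphi$. Keeping the same names for strict transforms, the boundary is now the cycle $(D_1,C_1,C_2,D_2)$, with self-intersections $(-1,-2,-1,0)$. The surface contains four disjoint $(-1)$-curves, each meeting the boundary once:
\begin{itemize}
\item the strict transform $\cE_0$ of the tangent line to the conic at $o$, which meets $C_2$;
\item the curve $\cE_1=E_1$, which meets $D_1$;
\item the strict transforms $\cE_2,\cE_3$ of the lines $oP_2$ and $oP_3$, which meet $C_1$.
\end{itemize}
Let $\pi$ contract them. (The model in \cite{BS} contracts $E_2,E_3$ in place of the last two.) The image has Picard number two, and its boundary is a cycle of four smooth rational curves of square zero. The rulings defined by two adjacent components identify it with $\bbP^1\times\bbP^1$ and its toric boundary. We may therefore take
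\[
\rho_{D_1}=\rho_1=(1,0),\qquad\rho_2=\rho_3=(0,1),\qquad\rho_0=(-1,0),\qquad\rho_{D_2}=(0,-1).
\]
The classes $\varphi_*\cE_j$ are $H$, $E_1$, $H-E_2$ and $H-E_3$, so the monomial in Proposition~\ref{prop:corr} is
\begin{equation}\label{eq:td}
t^d\coloneqq t_0^{d_0}\,t_1^{d_0-d_1}\,t_2^{d_2}\,t_3^{d_3}=t_0^{b+k_1}\,t_1^{k_1}\,t_2^{k_1+k_2}\,t_3^{k_1+k_3}.
\end{equation}
We fix $K$ larger than its degree.

\subsubsection{The quantum scattering diagram}

The horizontal axis of $\fD$ carries $(1+t_0x^{-1})(1+t_1x)$, and the vertical axis carries $(1+t_2y)(1+t_3y)$. An added ray whose function involves $\prod_j(t_jz^{\rho_j})^{a_j}$ has direction $(a_0-a_1,-a_2-a_3)$. Here $a_2+a_3>0$, since for $t_2=t_3=0$ only the horizontal axis remains and no rays are added. Hence \emph{every added ray points into the open lower half-plane}; see Figure~\ref{fig:D}. We shall not need to know which rays occur.

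\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!15] (-4.4,-2.3) rectangle (4.4,0);
\draw (-4.4,0)--(4.4,0);
\draw (0,-2.3)--(0,2.3);
\node[above] at (2.9,0) {$\scriptstyle(1+t_0x^{-1})(1+t_1x)$};
\node[left] at (0,2) {$\scriptstyle(1+t_2y)(1+t_3y)$};
\node at (-2.7,-1.2) {\small added rays};
\node at (2.7,-1.2) {\small added rays};
\draw[very thick,->] (-0.6,-2.3)--(-0.6,0)--(0,0.6)--(0.6,0)--(0.6,-1.52);
\fill (0.6,-1.6) circle (1.6pt) node[right] {$p_-$};
\fill (0.6,1.6) circle (1.6pt) node[right] {$p_+$};
\end{tikzpicture}
\caption{The diagram $\fD$, and the broken line that contributes $u^ey^e$ in Lemma~\ref{lem:theta}(iii).}
\label{fig:D}
\end{figure}

By \eqref{eq:cross}, the velocity $(v_1,v_2)\in\bbZ^2$ of a broken line can change only as follows.
\begin{enumerate}[label=(B\arabic*)]
\item On the horizontal axis, $v_2$ is preserved and $v_1$ changes by at most $|v_2|$.
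\item On the positive vertical half-axis, $v_1$ is preserved and $v_2$ decreases by at most $2|v_1|$.
\item A bend in the open lower half-plane adds to the velocity a positive multiple of the position vector.
\end{enumerate}
In particular $v_2$ never increases. Every change of velocity is parallel to the position vector, so $\det(\beta,\beta')$ is constant along a broken line $\beta$. It is non-zero because the endpoint has irrational slope. Thus $\beta$ travels around the origin either always clockwise or always anticlockwise.

Fix an irrational number $0<\epsilon<1/K$, and put
\[
p_\pm\coloneqq(\epsilon,\pm1),\qquad u\coloneqq t_0t_1t_2t_3,\qquad w(y)\coloneqq t_0\,y^{-1}(1+t_2y)(1+t_3y).
\]

\begin{lem}\label{lem:theta}
For all $b,e\geq1$:
\begin{enumerate}
\item $\vartheta_{(b,0),p_+}=x^b$;
\item $\vartheta_{(0,-1),p_+}=y^{-1}(1+t_0t_1+t_1x)+x^{-1}w(y)$;
\item $\vartheta_{(0,-e),p_-}=y^{-e}+u^ey^e$.
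\end{enumerate}
\end{lem}

\begin{proof}
(i) A broken line with initial velocity $(-b,0)$ never moves upwards. If it ends at $p_+$, it lies in the upper half-plane, and $v_1=-b$ throughout. It therefore stays to the right of $p_+$ and meets no wall.

(ii) The initial velocity is $(0,1)$. After a bend in the lower half-plane we would have $v_2\leq0$, and $p_+$ would be out of reach. So the line runs straight to the horizontal axis, where it picks a term of $y^{-1}(1+t_0x^{-1})(1+t_1x)$. It then stays in the upper half-plane, with $v_1$ constant. For the terms $(1+t_0t_1)y^{-1}$ and $t_1xy^{-1}$ we have $v_1\leq0$, and no further wall is met. For the term $t_0x^{-1}y^{-1}$ the velocity is $(1,1)$. As $\epsilon<1$, the line must then cross the positive vertical half-axis, where it picks a term of $x^{-1}w(y)$. Tracing backwards from $p_+$ shows that each choice occurs exactly once.

(iii) A clockwise broken line with initial velocity $(0,e)$ starts in the third quadrant. Suppose that it gets as far as the fourth. Let $n_1,n_2,n_3>0$ be the absolute values of the normal components of its velocity as it crosses the negative horizontal, the positive vertical and the positive horizontal half-axis. Let $n_4$ be the value of $v_1$ at any moment in the fourth quadrant. By (B3), bends in the third quadrant strictly decrease $v_1$, and bends in the fourth strictly increase it. Hence (B1), (B2) and (B1) give in turn
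\begin{equation}\label{eq:ineq}
n_2\leq n_1,\qquad n_3\leq2n_2-n_1\leq n_2,\qquad n_4\geq n_2-n_3\geq0.
\end{equation}
So the line never reaches the negative vertical half-axis. Neither does an anticlockwise line, because (B1)--(B3) are invariant under reflection in the vertical axis.

Every added ray has an integral direction $(a,-c)$ with $0<c<K$, so none lies strictly between the negative vertical half-axis and $p_-$. An anticlockwise line ending at $p_-$ is therefore straight, and it contributes $y^{-e}$.

A clockwise line ending at $p_-$ has final velocity $(n_4,-c)$, where $0<c<K$ because its final monomial is non-zero in $R[x^{\pm1},y^{\pm1}]$. Being clockwise means that $\det(p_-,(n_4,-c))=n_4-\epsilon c<0$. This forces $n_4=0$, so equality holds throughout \eqref{eq:ineq}. Consequently there is no bend in the lower half-plane, $n_1=n_2=n_3=e$, and an extreme term is picked on each of the three half-axes. The successive monomials are
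\[
y^{-e},\qquad t_0^e\,x^{-e}y^{-e},\qquad(t_0t_2t_3)^e\,x^{-e}y^e,\qquad u^ey^e.
\]
Exactly one path with these velocities ends at $p_-$, namely the one with corners $(-\epsilon,0)$, $(0,\epsilon)$ and $(\epsilon,0)$.
\end{proof}

\subsubsection{Higher genus log GW invariants}

We now compare the expansions at $p_-$ and at $p_+$. Put
\[
h(y)\coloneqq y^{-1}+uy,\qquad\Theta\coloneqq h(y)+x^{-1}w(y).
\]

\begin{lem}\label{lem:commute}
For each $e\geq1$ there is an element $\Theta_e=\sum_{n\geq0}x^{-n}F_n(y)$, with $F_n\in R[y^{\pm1}]$, such that
\[
F_0=y^{-e}+u^ey^e,\qquad\Theta\star\Theta_e=\Theta_e\star\Theta.
\]
If $d$ is effective with $d\cdot D_2=e$, then $\Nlog_d$ is the coefficient of $t^dy^0$ in $F_b$.
\end{lem}

\begin{proof}
The segment from $p_-$ to $p_+$ crosses the added rays in the open fourth quadrant, and then the two horizontal walls. Write the composite of these crossings as $\Phi\circ\Psi$, where
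\[
\Phi(x^ay^c)=x^ay^c\,(1+t_1x)_{-c}
\]
is the crossing of the wall $1+t_1x$ and $\Psi$ collects all the others. Set $\Theta_e\coloneqq\Psi(y^{-e}+u^ey^e)$. By Proposition~\ref{prop:cps} and Lemma~\ref{lem:theta}(iii),
\[
\Phi(\Theta_e)=\vartheta_{(0,-e),p_+}.
\]

Each wall function entering $\Psi$ is $1$ plus terms of negative degree in $x$. Hence $\Theta_e$ has the stated shape, with the stated $F_0$. Laurent polynomials in $y$ commute under $\star$, and $\Psi$ is a $\star$-automorphism, so $\Theta_e$ commutes with $\Theta_1$. Next,
\begin{align*}
\Theta&=y^{-1}(1+t_0x^{-1})+t_0(t_2+t_3)x^{-1}+t_0t_2t_3\,x^{-1}y\,(1+t_1x),\\
\Phi(\Theta)&=y^{-1}(1+t_0x^{-1})(1+t_1x)+t_0(t_2+t_3)x^{-1}+t_0t_2t_3\,x^{-1}y.
\end{align*}
The second line is $\vartheta_{(0,-1),p_+}$ by Lemma~\ref{lem:theta}(ii), so $\Theta_1=\Theta$.

Finally, by Proposition~\ref{prop:corr} and Lemma~\ref{lem:theta}(i), $\Nlog_d$ is the coefficient of $t^dx^{-b}y^0$ in $\Phi(\Theta_e)$. Since $\Phi$ preserves the degree in $y$ and is the identity in degree zero, this is also its coefficient in $\Theta_e$.
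\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Both sides vanish unless $d$ is effective, so assume that it is. The quantum product satisfies
\[
x^{-a}f(y)\star x^{-c}g(y)=x^{-a-c}f(q^{c/2}y)\,g(q^{-a/2}y),
\]
and we have
\begin{equation}\label{eq:h}
h(q^{-n/2}y)-h(q^{n/2}y)=[n]_q\,(y^{-1}-uy).
\end{equation}
For $n\geq1$, the coefficient of $x^{-n}$ in $\Theta\star\Theta_e=\Theta_e\star\Theta$ therefore gives
\begin{equation}\label{eq:recF}
[n]_q(y^{-1}-uy)F_n(y)=w\big(q^{\frac{n-1}{2}}y\big)F_{n-1}\big(q^{-\frac12}y\big)-w\big(q^{-\frac{n-1}{2}}y\big)F_{n-1}\big(q^{\frac12}y\big).
\end{equation}
As $u$ is nilpotent, $y^{-1}-uy$ is invertible, and \eqref{eq:recF} determines every $F_n$ from $F_0$. For any $f$ we have
\begin{equation}\label{eq:split}
(f)_n(y)=f\big(q^{\pm\frac{n-1}{2}}y\big)\,(f)_{n-1}\big(q^{\mp\frac12}y\big).
\end{equation}
Hence $F_n=(w)_n\,g_n$, where $g_n$ is the solution of
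\begin{equation}\label{eq:recg}
g_0=y^{-e}+u^ey^e,\qquad[n]_q(y^{-1}-uy)\,g_n(y)=g_{n-1}\big(q^{-\frac12}y\big)-g_{n-1}\big(q^{\frac12}y\big).
\end{equation}

Let $s$ be a formal variable and $P(y)\coloneqq(1-sy^{-1})(1-suy)=1-sh(y)+s^2u$. We claim that\footnote{Up to scaling, \eqref{eq:recg} iterates the Askey--Wilson divided difference, and the check below is the classical computation of its action on the continuous $q$-ultraspherical polynomials; see \cite[Ch.~13]{Ism}.}
\begin{equation}\label{eq:g}
g_n=\frac{[e]_q}{[n]_q}\,\Coeff_{s^{e-n}}\frac{1}{(P)_n}\qquad(n\geq1).
\end{equation}
For $n=1$, the right-hand side of the recursion is $[e]_q(y^{-e}-u^ey^e)$, and
\[
y^{-e}-u^ey^e=(y^{-1}-uy)\sum_{i+j=e-1}y^{-i}(uy)^j=(y^{-1}-uy)\,\Coeff_{s^{e-1}}\frac1P.
\]
For $n\geq2$, equations \eqref{eq:split} and \eqref{eq:h} give
\[
\frac{1}{(P)_{n-1}(q^{-\frac12}y)}-\frac{1}{(P)_{n-1}(q^{\frac12}y)}
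=\frac{P(q^{\frac{n-1}{2}}y)-P(q^{-\frac{n-1}{2}}y)}{(P)_n(y)}
=\frac{s\,[n-1]_q\,(y^{-1}-uy)}{(P)_n(y)}.
\]
Taking the coefficient of $s^{e-n+1}$ proves \eqref{eq:g} by induction.

Now expand $F_b=(w)_b\,g_b$ using \eqref{eq:qbin}:
\[
F_b=\frac{[e]_q}{[b]_q}\sum_{\substack{j_0,\dots,j_3\geq0\\j_0+j_1=e-b}}
\qbinom{b+j_0-1}{j_0}_q\qbinom{b+j_1-1}{j_1}_q\qbinom{b}{j_2}_q\qbinom{b}{j_3}_q\,
t_0^b\,u^{j_1}t_2^{j_2}t_3^{j_3}\,y^{j_1+j_2+j_3-j_0-b}.
\]
By \eqref{eq:td} and \eqref{eq:be}, the monomial $t^d$ occurs only for $(j_0,\dots,j_3)=(k_0,\dots,k_3)$, and the exponent of $y$ is then zero. Its coefficient is $\frac{[e]_q}{[b]_q}B_d(q)$, and Lemma~\ref{lem:commute} concludes the proof.
\end{proof}

\subsubsection{BPS integrality}

Put $A_d\coloneqq(-1)^{b+e}B_d$, with the convention that $A_{d/n}=0$ if $n\nmid d$. As in \cite[Thm.~8.1]{BBvG}, which is invoked at this point in \cite{BS}, integrality comes from double zeroes at roots of unity. We include a direct argument.

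\begin{lem}\label{lem:int}
The sum $S_d(q)\coloneqq\sum_{r\mid d}\mu(r)A_{d/r}(q^r)$ lies in $(1+q+\dots+q^{b-1})^2\,\bbZ[q,q^{-1}]$.
\end{lem}

\begin{proof}
With formal variables $\tau_0,\dots,\tau_3$, let
\[
G(y;\tau)\coloneqq-\frac{(1-\tau_2y)(1-\tau_3y)}{y\,(1-\tau_0y^{-1})(1-\tau_1y)},\qquad\Pi\coloneqq\prod_{\ell=0}^{b-1}G(q^\ell y;\tau).
\]
Up to a rescaling of $y$, the product $\Pi$ is $(G)_b$. By \eqref{eq:qbin} and \eqref{eq:be}, the coefficient of $y^0\prod_i\tau_i^{k_i}$ in $\Pi$ is therefore $(-1)^{b+k_2+k_3}B_d=A_d$. In particular $A_d\in\bbZ[q,q^{-1}]$.

Let $\zeta$ be a root of unity whose order $n$ divides $b$. We claim that
\begin{equation}\label{eq:root}
A_d(\zeta)=A_{d/n}(1),\qquad A_d'(\zeta)=0.
\end{equation}
The first equality holds because $\Pi=G(y^n;\tau_0^n,\dots,\tau_3^n)^{b/n}$ at $q=\zeta$. For the second, let $\Pi_\ell$ be obtained from $\Pi$ by applying $y\partial_y$ to the factor of index $\ell$. Then $y\partial_y\Pi=\sum_\ell\Pi_\ell$ and $q\partial_q\Pi=\sum_\ell\ell\,\Pi_\ell$. At $q=\zeta$, the substitution $y\mapsto\zeta y$ permutes the $\Pi_\ell$ cyclically, so they all have the same constant term in $y$. This term is zero, since $y\partial_y\Pi$ has none. This proves \eqref{eq:root}.

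Suppose now that $n>1$. Applying \eqref{eq:root} to $d/r$ and $\zeta^r$ gives
\[
S_d'(\zeta)=0,\qquad S_d(\zeta)=\sum_{r\geq1}\mu(r)\,A_{d/\lcm(r,n)}(1).
\]
Choose a prime $\nu$ dividing $n$. The terms indexed by $r$ and $\nu r$ cancel whenever $\nu\nmid r$, and all other terms vanish. So $S_d$ vanishes to order at least two at every root of the monic polynomial $1+q+\dots+q^{b-1}$, and the lemma follows.
\end{proof}

\subsubsection{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pull-back along an interior blow-up preserves $b$, $e$ and the divisibility of $d$. By Proposition~\ref{prop:bir} and deformation invariance, we may thus assume that $Y(D)=\dP_3(0,2)$.

By \eqref{eq:open} and Proposition~\ref{prop:log}, each of $\Nlog_d$ and $\bbO_d$ is a rational number times a ratio of products of factors $[n]_q$ with $n\geq1$. This gives the rationality and the location of the zeroes and poles. Comparing the same two formulas gives \eqref{eq:logopen}. Substituting them into \eqref{eq:bps}, we find that both sides equal
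\[
\frac{[1]_q^2}{[b]_q^2}\,S_d(q)=\frac{q^{b-1}\,S_d(q)}{(1+q+\dots+q^{b-1})^2},
\]
which belongs to $\bbZ[q,q^{-1}]$ by Lemma~\ref{lem:int}.
\end{proof}

Together with the tame case \cite[Thms.~1.5 and~1.7]{BBvG}, this recovers the final result of \cite{BS}.

\begin{cor}
The higher genus log/open correspondence holds for all quasi-tame Looijenga pairs.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BBvG}
\textsc{P.~Bousseau, A.~Brini and M.~van Garrel}, Stable maps to Looijenga pairs, \textit{Geom. Topol.} 28 (2024), 393--496.

\bibitem{BS}
\textsc{A.~Brini and Y.~Schuler}, On quasi-tame Looijenga pairs, \textit{Commun. Number Theory Phys.} 17 (2023), 313--341.

\bibitem{DX}
\textsc{M.~Ding and F.~Xu}, Bases of the quantum cluster algebra of the Kronecker quiver, \texttt{arXiv:1004.2349}.

\bibitem{vGNS}
\textsc{M.~van Garrel, N.~Nabijou and Y.~Schuler}, Gromov--Witten theory of bicyclic pairs, \texttt{arXiv:2310.06058}.

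\bibitem{Ism}
\textsc{M.~E.~H.~Ismail}, \textit{Classical and quantum orthogonal polynomials in one variable}, Encyclopedia Math. Appl. 98, Cambridge University Press, 2005.

\bibitem{Kra}
\textsc{C.~Krattenthaler}, Proof of two multivariate $q$-binomial sums arising in Gromov--Witten theory, \texttt{arXiv:2102.02360}.

\bibitem{Man}
\textsc{T.~Mandel}, Scattering diagrams, theta functions, and refined tropical curve counts, \textit{J. London Math. Soc.} 104 (2021), 2299--2334.

\bibitem{ManFrob}
\textsc{T.~Mandel}, Theta bases and log Gromov--Witten invariants of cluster varieties, \textit{Trans. Amer. Math. Soc.} 374 (2021), 5433--5471.

\bibitem{MQ}
\textsc{T.~Mandel and F.~Qin}, Bracelets bases are theta bases, \texttt{arXiv:2301.11101}.

\bibitem{RS}
\textsc{N.~Reading and S.~Stella}, Theta functions in acyclic affine type, \texttt{arXiv:2603.23429}.

\bibitem{Sch}
\textsc{Y.~Schuler}, The log-open correspondence for two-component Looijenga pairs, \textit{Forum Math. Sigma} 13 (2025), e102.

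\bibitem{SZ}
\textsc{P.~Sherman and A.~Zelevinsky}, Positivity and canonical bases in rank 2 cluster algebras of finite and affine types, \textit{Mosc. Math. J.} 4 (2004), 947--974.

\end{thebibliography}

\end{document}
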